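\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{restatedinner}{Theorem}
\newenvironment{restated}[1]
 {\renewcommand\therestatedinner{#1}\restatedinner}{\endrestatedinner}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Ulam--Kaplansky problem]
{The Ulam--Kaplansky problem and the sign of a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Ma, Shi and Zhang showed that $A\oplus A\sim B\oplus B$ does not imply $A\sim B$, even when $A$ and $B$ are block-diagonal compact operators and the first similarity is almost unitary.
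We give a short proof that uses only explicit matrices and the sign of a determinant.
We also shorten the proof of their theorem that, among von Neumann algebras with separable predual, the implication holds exactly in the subhomogeneous ones.
\end{abstract}

\maketitle

\section{Introduction}

Whether an object is determined by its double was asked by Ulam in \emph{The Scottish Book} \cite[Problem~77]{Mauldin-15}, and again by Kaplansky \cite{Kaplansky-54} as a test problem for abelian groups.
For Hilbert space operators up to unitary equivalence, Kadison and Singer \cite{KS-57} found the answer to be yes.
We are concerned with similarity, written $\sim$.
We say that the \emph{Ulam--Kaplansky problem holds} for a unital algebra $\mathcal M$ if two elements $A,B\in\mathcal M$ are similar in $\mathcal M$ as soon as $A^{(2)}=A\oplus A$ and $B^{(2)}=B\oplus B$ are similar in $\mathbb M_2(\mathcal M)$.
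The case of $\mathcal B(\mathcal H)$ was long open; see \cite{DH-90,MRTZ-24}.
Jiang, Ma, Shi and Zhang \cite{JMSZ-26} recently proved the following two theorems, and our aim is to give simpler proofs of both.

\begin{restated}{\ref{thm compact}}
Given $t>1$ and an infinite-dimensional Hilbert space $\mathcal H$, one can find block-diagonal compact operators $A\nsim B$ on $\mathcal H$ such that $A^{(2)}X=XB^{(2)}$ for an invertible operator $X$ with $\|X\|\|X^{-1}\|\leqslant t$.
\end{restated}

\begin{restated}{\ref{thm VNA}}
Among von Neumann algebras with separable predual, the Ulam--Kaplansky problem holds precisely for the subhomogeneous ones.
\end{restated}

Aouichaoui \cite{Aoui-26} also constructed compact counterexamples, and proved the finite type~$\mathrm I$ case of Theorem~\ref{thm VNA}.
In both papers, the main task is to find matrices whose doubles admit a well-conditioned similarity although the matrices themselves do not.
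Both obtain them from Sobolev spaces with even and odd symmetry, on the plane in \cite{JMSZ-26} and on the sphere in \cite{Aoui-26}.
This requires estimates for point evaluations, a bounded matrix multiplier, and the Borsuk--Ulam theorem.

Our construction needs none of these.
If invertible matrices satisfy $UVU=V$, then $\det U=\pm1$, and this sign is stable under perturbations of a size independent of the dimension.
We write down two unitary solutions with opposite signs whose doubles almost coincide after a permutation of the coordinates.
Placing them in the corner of a block triangular matrix gives $A$ and $B$.
The obstruction obtained in this way grows linearly with the matrix size $n$, compared with $\sqrt n$ in \cite{JMSZ-26}; see Remark~\ref{rem growth}.

For the positive half of Theorem~\ref{thm VNA}, both earlier proofs first bound condition numbers uniformly in each fixed dimension and then apply a selection theorem of Deckard and Pearcy \cite{DP-64}.
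We avoid both steps by working only with values of global intertwiners.
The explicit upper bound of \cite{JMSZ-26} is therefore not needed, and we do not recover it.

Several of our ingredients come from elsewhere.
Lemma~\ref{lem sign} is a mod~$2$ variant of the determinant argument of Kazhdan \cite{Kazhdan-82} and of Exel and Loring \cite{EL-89}.
The path in Lemma~\ref{lem pairs} is modelled on the dimension-drop algebras of mod~$p$ $K$-theory (see \cite{DL-96}), and shifting summands along it is a finite form of the Eilenberg swindle.
That ampliation can shrink the distance between unitary orbits was shown by Marcoux, Sarkowicz and Zhang \cite{MSZ-25}.
The passage from matrices to operators, by direct sums with disjoint spectra and by maximal abelian subalgebras, follows \cite{JMSZ-26}.
The use of the Krull--Schmidt theorem is taken from \cite{Aoui-26}.
No result of these papers is assumed below.

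Section~\ref{sec pre} fixes notation and proves the stability of the sign.
Section~\ref{sec estimates} constructs the matrices and proves Theorem~\ref{thm compact}.
Section~\ref{sec VNA} proves Theorem~\ref{thm VNA} and ends with a remark on Banach algebras.

\section{Preliminaries}\label{sec pre}

Scalars are complex and matrices carry the operator norm.
As in \cite{JMSZ-26}, we put $\kappa(Y)=\|Y\|\|Y^{-1}\|$, and the \emph{similarity number} $s(A,B)$ of $A,B\in\mathbb M_n$ is the infimum of $\kappa(Y)$ over all invertible $Y$ with $AY=YB$.

\begin{definition}
A \emph{Klein pair} in $\mathbb M_d$ is a pair $(U,V)$ of invertible matrices such that $UVU=V$.
It is \emph{unitary} if $U$ and $V$ are unitary.
\end{definition}

The name refers to the fundamental group of the Klein bottle, which is defined by this relation.
The next lemma is the only obstruction we use.

\begin{lemma}\label{lem sign}
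Let $(U_0,V_0)$ and $(U_1,V_1)$ be Klein pairs in $\mathbb M_d$, the first of them unitary.
If $\|U_1-U_0\|\leqslant1/6$ and $\|V_1-V_0\|\leqslant1/6$, then $\det U_0=\det U_1$.
\end{lemma}

\begin{proof}
For $0\leqslant r\leqslant1$, put $U_r=(1-r)U_0+rU_1$ and $V_r=(1-r)V_0+rV_1$.
Then $V_r$ is invertible with $\|V_r^{-1}\|\leqslant6/5$.
The matrix $Z_r=U_rV_rU_rV_r^{-1}$ satisfies
\begin{align*}
 \|Z_r-I\|
 &\leqslant\tfrac65\bigl(\|U_rV_rU_r-U_0V_0U_0\|+\|V_0-V_r\|\bigr)\\
 &\leqslant\tfrac65\bigl((\tfrac76)^3-1+\tfrac16\bigr)=\tfrac{163}{180}<1.
\end{align*}
So the binomial series defines a square root $Z_r^{1/2}$ that is continuous in $r$.
Since $\det Z_r=(\det U_r)^2\neq0$, the continuous function $r\mapsto\det U_r/\det(Z_r^{1/2})$ takes values in $\{1,-1\}$, and hence is constant.
As $Z_0=Z_1=I$, its values at $0$ and $1$ are $\det U_0$ and $\det U_1$.
\end{proof}

\section{Estimates of the similarity numbers}\label{sec estimates}

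\subsection{The matrices}

We begin with two Klein pairs of opposite sign whose doubles are close after a permutation of the coordinates.

\begin{lemma}\label{lem pairs}
For each integer $N\geqslant1$, there are unitary Klein pairs $(U_+,V)$ and $(U_-,V)$ in $\mathbb M_{2N-1}$ with $\det U_\pm=\pm1$, and a permutation matrix $W$, such that
\begin{equation*}
 \|U_+^{(2)}W-WU_-^{(2)}\|\leqslant\frac{3\pi}N,\qquad
 \|V^{(2)}W-WV^{(2)}\|\leqslant\frac{3\pi}N.
\end{equation*}
\end{lemma}

\begin{proof}
The unitary matrices
\begin{equation*}
 u=\begin{pmatrix}\cos\alpha&-\sin\alpha\\ \sin\alpha&\cos\alpha\end{pmatrix},
 \qquad
 v=\begin{pmatrix}1&0\\0&e^{\mathbf i\beta}\end{pmatrix}
\end{equation*}
form a Klein pair if $\alpha\in\{0,\pi\}$, because then $u=\pm I_2$.
They also do so if $\beta=\pi$, because then $vuv^{-1}=u^{-1}$.
Let $(\alpha,\beta)$ travel along three sides of a square,
\begin{equation*}
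 (0,0)\longrightarrow(0,\pi)\longrightarrow(\pi,\pi)\longrightarrow(\pi,0),
\end{equation*}
in $N$ steps of arc length $3\pi/N$.
This gives Klein pairs $(u_k,v_k)$, $0\leqslant k\leqslant N$, running from $(I_2,I_2)$ to $(-I_2,I_2)$, with $\|u_k-u_{k-1}\|,\|v_k-v_{k-1}\|\leqslant3\pi/N$.
Define
\begin{equation*}
 U_\pm=(\pm1)\oplus u_1\oplus\cdots\oplus u_{N-1},\qquad
 V=1\oplus v_1\oplus\cdots\oplus v_{N-1}.
\end{equation*}
Then $(U_\pm,V)$ are unitary Klein pairs and $\det U_\pm=\pm1$.

On doubling, the two one-dimensional summands combine into $(u_0,v_0)$ or $(u_N,v_N)$, according to the sign.
Thus there are permutation matrices $W_\pm$ such that $(W_\pm^*U_\pm^{(2)}W_\pm,\,W_\pm^*V^{(2)}W_\pm)$ is the direct sum of the pairs $(u_k,v_k)$, with $k$ running through the corresponding row of
\begin{equation*}
 \begin{array}{c|cccccccc}
 +&0&1&1&2&2&\cdots&N-1&N-1\\
 -&1&1&2&2&3&\cdots&N-1&N.
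 \end{array}
\end{equation*}
Indices in the same column differ by at most one, so $W=W_+W_-^*$ has the required property.
\end{proof}

We next encode each pair in a single matrix, with a weight $L$ that magnifies any failure to intertwine the two pairs.

\begin{proposition}\label{prop matrices}
For each integer $N\geqslant1$ and each $L>0$, there are diagonalizable matrices $A,B\in\mathbb M_{10N-5}$ with spectrum $\{1,2,3,4,5\}$ and an invertible matrix $X$ such that
\begin{equation*}
 A^{(2)}X=XB^{(2)},\qquad
 \|X\|,\|X^{-1}\|\leqslant1+\frac{14L}N,\qquad
 s(A,B)\geqslant\frac L{24}.
\end{equation*}
\end{proposition}

\begin{proof}
Take $U_\pm,V,W$ from Lemma~\ref{lem pairs}, let $d=2N-1$, and put
\begin{equation*}
 S_\pm=\begin{pmatrix}I_d&I_d&I_d\\ I_d&U_\pm&V\end{pmatrix},\qquad
 G_\pm=\begin{pmatrix}I_{2d}&LS_\pm\\0&I_{3d}\end{pmatrix},\qquad
 \Lambda=\bigoplus_{k=1}^5kI_d.
\end{equation*}
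Let $A=G_+\Lambda G_+^{-1}$ and $B=G_-\Lambda G_-^{-1}$.
The equation $AY=YB$ says that $G_+^{-1}YG_-$ commutes with $\Lambda$, that is, equals $D_1\oplus\cdots\oplus D_5$ for some $D_k\in\mathbb M_d$.
Its solutions are therefore exactly the matrices
\begin{equation}\label{equ Y}
 Y=\begin{pmatrix}D_1\oplus D_2&LR\\0&D_3\oplus D_4\oplus D_5\end{pmatrix},
\end{equation}
where
\begin{equation*}
 R=(R_{ij})=\begin{pmatrix}
 D_3-D_1&D_4-D_1&D_5-D_1\\
 D_3-D_2&U_+D_4-D_2U_-&VD_5-D_2V
 \end{pmatrix}.
\end{equation*}

Let such a $Y$ be invertible.
By triangularity, $D_1$ is invertible and $D_1^{-1}$ is a block of $Y^{-1}$, so $\|D_1^{-1}\|\leqslant\|Y^{-1}\|$.
Also $\|R_{ij}\|\leqslant\|Y\|/L$ for all $i,j$, and
\begin{align*}
 U_+D_1-D_1U_-&=R_{22}-U_+R_{12}+(R_{11}-R_{21})U_-,\\
 VD_1-D_1V&=R_{23}-VR_{13}+(R_{11}-R_{21})V.
\end{align*}
Hence
\begin{equation*}
 \|U_+-D_1U_-D_1^{-1}\|\leqslant\frac{4\kappa(Y)}L,\qquad
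 \|V-D_1VD_1^{-1}\|\leqslant\frac{4\kappa(Y)}L.
\end{equation*}
Now $(D_1U_-D_1^{-1},D_1VD_1^{-1})$ is a Klein pair whose first member has determinant $-1$, while $\det U_+=1$.
Lemma~\ref{lem sign} forces $4\kappa(Y)/L>1/6$.
Thus $s(A,B)\geqslant L/24$.

Under the identification of $(\mathbb C^d)^5\oplus(\mathbb C^d)^5$ with $(\mathbb C^{2d})^5$, the matrices $A^{(2)}$ and $B^{(2)}$ arise from $U_\pm^{(2)}$ and $V^{(2)}$ by the same construction.
Let $X$ be their intertwiner \eqref{equ Y} with $D_1=\cdots=D_5=W$.
All blocks of $R$ now vanish except $R_{22}$ and $R_{23}$, and Lemma~\ref{lem pairs} gives $\|R\|\leqslant3\sqrt2\,\pi/N<14/N$.
The diagonal blocks of $X$ are unitary.
So $X$ is invertible, and each of $X$ and $X^{-1}$ is a unitary matrix plus a corner of norm $L\|R\|$.
\end{proof}

\begin{remark}\label{rem growth}
The similarity function $\theta_n(t)$ of \cite{JMSZ-26} is the supremum of $s(A,B)$ over all $A,B\in\mathbb M_n$ with $s(A^{(2)},B^{(2)})\leqslant t$.
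For $t>1$, the choice $L=(\sqrt t-1)N/14$ gives
\begin{equation*}
 \theta_{10N-5}(t)\geqslant\frac{\sqrt t-1}{336}\,N.
\end{equation*}
For fixed $t$ and large $N$, this exceeds the lower bound $(t-1)\sqrt n/500$ obtained there.
\end{remark}

\subsection{Compact counterexamples in \texorpdfstring{$\mathcal B(\mathcal H)$}{B(H)}}

Fix $t>1$.
For each $j\geqslant1$, apply Proposition~\ref{prop matrices} with $L=24j$ and $N$ large.
We obtain diagonalizable $A_j,B_j\in\mathbb M_{n_j}$ with spectrum $\{1,\ldots,5\}$, and invertible matrices $X_j$, such that
\begin{equation}\label{equ blocks}
 A_j^{(2)}X_j=X_jB_j^{(2)},\qquad
 \|X_j\|,\|X_j^{-1}\|\leqslant\sqrt t,\qquad
 s(A_j,B_j)\geqslant j.
\end{equation}
Choose numbers $\varepsilon_j>0$ with
\begin{equation}\label{equ scales}
 \varepsilon_{j+1}\leqslant\varepsilon_j/6,\qquad
 \varepsilon_j(\|A_j\|+\|B_j\|)\longrightarrow0.
\end{equation}

\begin{theorem}\label{thm compact}
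Given $t>1$ and an infinite-dimensional Hilbert space $\mathcal H$, one can find block-diagonal compact operators $A\nsim B$ on $\mathcal H$ such that $A^{(2)}X=XB^{(2)}$ for an invertible operator $X$ with $\|X\|\|X^{-1}\|\leqslant t$.
\end{theorem}

\begin{proof}
Embed $\bigoplus_j\mathbb C^{n_j}$ in $\mathcal H$, with orthogonal complement $\mathcal H_0$, and set
\begin{equation*}
 A=0_{\mathcal H_0}\oplus\bigoplus_j\varepsilon_jA_j,\qquad
 B=0_{\mathcal H_0}\oplus\bigoplus_j\varepsilon_jB_j,\qquad
 X=I_{\mathcal H_0}^{(2)}\oplus\bigoplus_jX_j.
\end{equation*}
By \eqref{equ scales}, $A$ and $B$ are compact.
By \eqref{equ blocks}, $A^{(2)}X=XB^{(2)}$ and $\kappa(X)\leqslant t$.

The sets $\{\varepsilon_j,2\varepsilon_j,\ldots,5\varepsilon_j\}$ are pairwise disjoint.
So, for both $A$ and $B$, the summand $\mathbb C^{n_j}$ is the span of the eigenvectors with eigenvalues in the $j$th set.
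An invertible $Y$ with $AY=YB$ would thus map $\mathbb C^{n_j}$ onto itself and restrict to a similarity between $A_j$ and $B_j$.
This would give $\kappa(Y)\geqslant s(A_j,B_j)\geqslant j$ for every $j$.
Hence $A\nsim B$.
\end{proof}

\section{Cancellation in von Neumann algebras}\label{sec VNA}

A von Neumann algebra is \emph{subhomogeneous} if it is a finite direct sum of algebras $\mathbb M_n(\mathcal A)$, with $\mathcal A$ an abelian von Neumann algebra.
Such an $\mathcal A$ is isomorphic to $C(\Omega)$ for a compact Hausdorff space $\Omega$ with a base of clopen sets.

We need one fact from algebra.
By the Krull--Schmidt theorem \cite[\S19]{Lam-01}, a finite-dimensional module over a unital algebra is a direct sum of indecomposable modules, unique up to order and isomorphism.
For such modules, $\mathcal E^m\cong\mathcal F^m$ with $m\geqslant1$ therefore implies $\mathcal E\cong\mathcal F$.

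\begin{proposition}\label{prop homogeneous}
If $\Omega$ is a compact Hausdorff space with a base of clopen sets, then the Ulam--Kaplansky problem holds for $\mathcal M=\mathbb M_n(C(\Omega))$.
\end{proposition}

\begin{proof}
Let $A^{(2)}X=XB^{(2)}$, where $X=(X_{ij})\in\mathbb M_2(\mathcal M)$ has inverse $(Z_{ij})$.
Then $AX_{ij}=X_{ij}B$ and $BZ_{ij}=Z_{ij}A$.
Fix $\omega\in\Omega$ and consider the following subspaces of $\mathbb M_n$:
\begin{align*}
 \mathcal C&=\{C(\omega)\colon C\in\mathcal M,\ AC=CA\},\\
 \mathcal E&=\{Y(\omega)\colon Y\in\mathcal M,\ AY=YB\}.
\end{align*}
Here $\mathcal C$ is a unital algebra and $\mathcal E$ is a left $\mathcal C$-module.
Multiplying rows on the right by $X(\omega)$ is a module map $\mathcal C^2\to\mathcal E^2$, and multiplying by $X(\omega)^{-1}$ gives its inverse.
Hence $\mathcal E\cong\mathcal C$.
In particular, $\mathcal E=\mathcal C\,Y(\omega)$ for some $Y\in\mathcal M$ with $AY=YB$.
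A vector in the kernel of $Y(\omega)$ is then annihilated by every $X_{ij}(\omega)$, so it is zero.
Thus $Y$ is invertible at $\omega$, and hence at all points of a clopen neighborhood of $\omega$.

By compactness, there are a partition of $\Omega$ into clopen sets $\Omega_1,\ldots,\Omega_m$ and elements $Y_k\in\mathcal M$ with $AY_k=Y_kB$ such that $Y_k$ is invertible at every point of $\Omega_k$.
The element $Y=\sum_k1_{\Omega_k}Y_k$ is invertible in $\mathcal M$ and satisfies $AY=YB$.
\end{proof}

For the converse, we place our matrices in corners of the algebra by the method of \cite[Section~4]{JMSZ-26}.

\begin{theorem}\label{thm VNA}
Among von Neumann algebras with separable predual, the Ulam--Kaplansky problem holds precisely for the subhomogeneous ones.
\end{theorem}

\begin{proof}
For a subhomogeneous algebra, apply Proposition~\ref{prop homogeneous} to each summand.
Now let $\mathcal M$ have separable predual and not be subhomogeneous, and keep the notation of \eqref{equ blocks} and \eqref{equ scales}.

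There are mutually orthogonal nonzero projections $P_j\in\mathcal M$, $j\geqslant1$, such that $P_j$ is a sum of $n_j$ orthogonal equivalent projections.
Indeed, if $\mathcal M$ is finite of type~$\mathrm I$, it has a nonzero type~$\mathrm I_n$ summand for infinitely many $n$, and we choose the $P_j$ in distinct summands with $n\geqslant n_j$.
Otherwise $\mathcal M$ has a nonzero central summand that is properly infinite or of type~$\mathrm{II}_1$.
A projection of either kind splits into any finite number of orthogonal equivalent projections of the same kind \cite[Lemmas~6.3.3 and~6.5.6]{KR2-86}, so repeated halving supplies the $P_j$.

Write $P_j\mathcal MP_j=\mathbb M_{n_j}\otimes\mathcal N_j$, and pick a maximal abelian $*$-subalgebra $\mathcal A_j$ of $\mathcal N_j$.
An abelian von Neumann algebra with separable predual has a single self-adjoint generator \cite[Proposition~III.1.21]{Takesaki-79}.
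Let $H_j$ generate $\mathcal A_j$, with $0\leqslant H_j\leqslant I/2$, and define
\begin{equation*}
 A=\sum_j\varepsilon_j(A_j\otimes I+I\otimes H_j),\qquad
 B=\sum_j\varepsilon_j(B_j\otimes I+I\otimes H_j).
\end{equation*}
The terms lie in orthogonal corners and tend to zero in norm, so $A,B\in\mathcal M$.
By \eqref{equ blocks}, the strongly convergent sum $X=(I-\sum_jP_j)^{(2)}+\sum_jX_j\otimes I$ is invertible in $\mathbb M_2(\mathcal M)$, and $A^{(2)}X=XB^{(2)}$.

Diagonalizing $A_j$ and $B_j$ leaves $I\otimes H_j$ unchanged.
It shows that the nonzero spectra of $A$ and $B$ lie in the union of the intervals
\begin{equation*}
 J_{jk}=[\varepsilon_jk,\ \varepsilon_j(k+\tfrac12)]\qquad(j\geqslant1,\ 1\leqslant k\leqslant5).
\end{equation*}
These are pairwise disjoint and accumulate only at $0$.
Fix $j$.
Put $f(z)=1$ and $g(z)=z/\varepsilon_j-k$ near $J_{jk}$ for $1\leqslant k\leqslant5$, and put $f=g=0$ near $0$ and near all the other intervals.
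The holomorphic functional calculus gives
\begin{equation*}
 f(A)=f(B)=P_j,\qquad g(A)=g(B)=I\otimes H_j.
\end{equation*}

Suppose that $Y\in\mathcal M$ is invertible and $AY=YB$.
Then $Y$ commutes with $P_j$ and with $I\otimes H_j$.
By maximality of $\mathcal A_j$, both $YP_j$ and $Y^{-1}P_j$ lie in $\mathbb M_{n_j}\otimes\mathcal A_j$.
Moreover, $(A_j\otimes I)YP_j=YP_j(B_j\otimes I)$.
A character of $\mathcal A_j$, applied entrywise, is a unital $*$-homomorphism onto $\mathbb M_{n_j}$, and so is contractive.
It sends $YP_j$ to an invertible matrix $Y_j$ with $A_jY_j=Y_jB_j$ and $\kappa(Y_j)\leqslant\kappa(Y)$.
By \eqref{equ blocks}, $\kappa(Y)\geqslant j$.
Since $j$ was arbitrary, no such $Y$ exists.
\end{proof}

\begin{remark}
The third theorem of \cite{JMSZ-26} concerns elements $A,B$ of a unital Banach algebra.
It states that similarity of the $n$-fold ampliations $A^{(n)}$ and $B^{(n)}$ implies $A\sim B$, provided that the commutant $\mathcal C$ of $A$ is finite dimensional modulo its Jacobson radical $\mathcal J$.
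The original proof is already short, but the module argument above also applies.

Let $A^{(n)}X=XB^{(n)}$ with $X$ invertible, and let $\mathcal E=\{Y\colon AY=YB\}$.
Right multiplication by $X$ is an isomorphism $\mathcal C^n\to\mathcal E^n$ of left $\mathcal C$-modules.
So $\mathcal E$ is finitely generated and projective, and $\mathcal E/\mathcal J\mathcal E\cong\mathcal C/\mathcal J$ by the Krull--Schmidt theorem.
Finitely generated projective modules that are isomorphic modulo the radical are isomorphic \cite[(19.27)]{Lam-01}.
Hence $\mathcal E$ is free on one generator $Y$, and right multiplication by $Y^{(n)}$ is a second isomorphism $\mathcal C^n\to\mathcal E^n$.
It follows that $X=CY^{(n)}$ for an invertible $C\in\mathbb M_n(\mathcal C)$, so $Y$ is invertible.
\end{remark}

\end{document}
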